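\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\title{From mapping classes to Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We prove that, in genus at least five, the existence of an Anosov flow on a fibered hyperbolic $3$-manifold puts no constraint on the action of the monodromy on homology, nor on its image in any finite quotient of the mapping class group. More precisely, let $N$ be a normal subgroup containing a non-trivial power of a Dehn twist along a curve that is non-separating or bounds a one-holed torus. Then every coset of $N$ contains pseudo-Anosov classes whose mapping tori carry Anosov flows. In particular, every integral symplectic matrix is realized. Furthermore, in every genus at least two we obtain such classes in the Torelli group. This answers two questions of B\'eguin, Bonatti, Ma and Yu, the first one in genus at least five.
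\end{abstract}

\maketitle

\section{Introduction}

By a recent theorem of F.~B\'eguin and I.~Iakovoglou \cite{BI}, the actions on the plane that come from topological Anosov flows on closed orientable $3$-manifolds are exactly the orientation preserving strong Markovian actions. This describes the flows in terms of group actions, but it does not tell which groups, or equivalently which manifolds, occur. A closed hyperbolic $3$-manifold carries only finitely many Anosov flows \cite{BC,GL}, and it is difficult to decide whether it carries one.

The fibered manifolds are a natural test case. Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$ and $\Mod(\Sigma)$ its mapping class group. For $\varphi\in\Mod(\Sigma)$, the mapping torus $M_\varphi$ is hyperbolic if and only if $\varphi$ is pseudo-Anosov \cite{Th}. We will call $\varphi$ an \emph{Anosov monodromy} if $M_\varphi$ carries a transitive Anosov flow with orientable stable and unstable foliations.

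\begin{ques}\label{q.main}
What does the existence of an Anosov flow on $M_\varphi$ impose on $\varphi$?
\end{ques}

This question was studied by F.~B\'eguin, C.~Bonatti, B.~Ma and B.~Yu \cite{BBMY}. They found a finite index subgroup of $\mathrm{Sp}(2g,\Z)$, every element of which is induced by a mapping class whose mapping torus carries an Anosov flow. They asked whether this subgroup can be replaced by the whole of $\mathrm{Sp}(2g,\Z)$, and whether the mapping torus of a pseudo-Anosov element of the Torelli group can carry a transitive Anosov flow. Our main result shows that nothing is imposed on $\varphi$ modulo much smaller subgroups than the Torelli group.

\begin{defi}
A normal subgroup of $\Mod(\Sigma)$ is called \emph{twisting} if it contains a non-trivial power of a Dehn twist along a curve that is non-separating or bounds a one-holed torus.
\end{defi}

The Torelli group, the Johnson kernel and the normal subgroups of finite index are twisting. So is the intersection of the Johnson kernel with any normal subgroup of finite index.

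\begin{theorem}\label{t.main}
Assume that $g\geq 5$ and let $N$ be a twisting subgroup of $\Mod(\Sigma)$. Then, for every $\varphi\in\Mod(\Sigma)$, the coset $\varphi N$ contains infinitely many pseudo-Anosov classes that are Anosov monodromies.
\end{theorem}

\begin{coro}\label{c.main}
\begin{enumerate}
\item For $g\geq 5$, every element of $\mathrm{Sp}(2g,\Z)$ is the action on homology of the monodromy of a fibered hyperbolic $3$-manifold carrying a transitive Anosov flow.
\item For $g\geq 5$, the pseudo-Anosov classes that are Anosov monodromies are dense in the profinite completion of $\Mod(\Sigma)$.
\item For every $g\geq2$, every twisting subgroup contains a pseudo-Anosov class that is an Anosov monodromy. This applies in particular to the Torelli group.
\end{enumerate}
\end{coro}

The theorem rests on an explicit family of Anosov monodromies.

\begin{defi}\label{d.tree}
A \emph{tree of curves} is a finite family $\cC$ of pairwise non-isotopic simple closed curves in $\Sigma$ such that:
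\begin{enumerate}
\item any two of them are disjoint or cross exactly once,
\item their intersection graph is a tree,
\item the complement of their union consists of disks.
\end{enumerate}
We say that $\cC$ is \emph{odd} if each of these disks has $4n$ sides for some odd $n$, which may depend on the disk.
\end{defi}

Choose a leaf $a$ of the tree and write $\cC=A\sqcup B$, where $a\in A$ and each of $A$, $B$ consists of disjoint curves. Denote by $T_c$ the right Dehn twist along $c$ if $c\in A$, and the left Dehn twist if $c\in B$.

\begin{theorem}\label{t.words}
Let $\cC$ be an odd tree of curves. Consider a word in the letters $T_c$, $c\in\cC$, and $T_a^{-1}$, in which every $T_c$ with $c\neq a$ occurs. Then this word represents an Anosov monodromy.
\end{theorem}

For instance, a chain of $2g$ curves is an odd tree, since its complement is one disk with $4(2g-1)$ sides. In genus two, if $\tau_1,\dots,\tau_4$ are the right twists along a chain, we get that $\tau_1^m\tau_2^{-1}\tau_3\tau_4^{-1}$ is an Anosov monodromy for every $m\in\Z$.

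Let us comment on these statements. First, some hypothesis on $N$ is needed, because $\Sigma\times S^1$ carries no Anosov flow \cite{Gh}. As reported in \cite{BBMY}, Hedden, Raoux and Van Horn-Morris have also announced pseudo-Anosov classes that are not Anosov monodromies. By Theorem~\ref{t.main}, in genus at least five no obstruction of this kind depends only on the class of $\varphi$ modulo a twisting subgroup. Our results do not decide whether a random mapping class is an Anosov monodromy. The hypothesis $g\geq5$ is used only to quote generators for the stabilizer of a spin structure.

Next, the words without $T_a^{-1}$ that use every letter are Penner's pseudo-Anosov maps \cite{Pe}. They expand a cone in homology, so they miss most of $\mathrm{Sp}(2g,\Z)$. It is the single letter $T_a^{-1}$ that makes all the twists invertible modulo $N$. To obtain it, we replace each singular orbit of the suspension of a Penner map by a polynomial vector field. This gives an Anosov flow on the same manifold, in which some orbits run \emph{backwards} across the fibers. An orbit can then go up along the suspension and come back down, and in this way we find periodic orbits isotopic to $a$. Surgery along them changes the exponents of $T_a$ at will.

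Finally, the idea of changing a monodromy by surgery along periodic orbits lying in fibers is taken from \cite{BBMY}, where it is applied to a surgered geodesic flow. Our starting flow is different, and it is what lets us reach the whole stabilizer of any spin structure modulo $N$. We certify hyperbolicity with a pair of $1$-forms, following Lewowicz \cite{Le} and the bicontact approach of Mitsumatsu \cite{Mi}, Hozoori \cite{Ho} and Massoni \cite{Ma}. The flat description of Penner's maps in Section~\ref{s.flat} is a version of the staircase moves of Delecroix and Ulcigrai \cite{DU}.

\section{Preliminaries}

\subsection{A criterion for hyperbolicity}

If two $1$-forms $\alpha,\beta$ vanish on a non-singular vector field $Y$, we view their product $\alpha\beta$ and its Lie derivative $L_Y(\alpha\beta)$ as quadratic forms on $TM/\R Y$. The following criterion is classical (compare with \cite{Le}).

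\begin{lemm}\label{l.criterion}
Let $Y$ be a non-singular smooth vector field on a closed $3$-manifold, and let $\alpha,\beta$ be pointwise independent smooth $1$-forms vanishing on $Y$. Assume that $L_Y(\alpha\beta)\geq0$ everywhere and that every orbit contains a point where $L_Y(\alpha\beta)$ is definite. Then $Y$ is Anosov, and $\beta$ does not vanish on the stable and unstable lines of $TM/\R Y$. In particular, the invariant foliations are orientable.
\end{lemm}

\begin{proof}
Put $Q=\alpha\beta$ and let $D_t$ be the linearized flow on $TM/\R Y$. For $v\neq0$, the function $Q(D_tv)$ is non-decreasing and non-constant. By compactness, there exist $T,\kappa>0$ such that
$$Q(D_Tv)-Q(v)\geq\kappa\|v\|^2\quad\text{for every }v.$$
Hence $D_T$ sends the cone $\{Q\geq 0\}$ strictly into itself. Since $|Q(v)|\leq K\|v\|^2$ for some $K$, it multiplies $Q$ by at least $1+\kappa/K$ on this cone, whose vectors therefore grow exponentially. The same holds for $D_{-T}$ and $\{Q\leq0\}$. So $D_t$ is hyperbolic, with $Q>0$ on the unstable line and $Q<0$ on the stable line. This implies that $Y$ is Anosov \cite{Do}.
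\end{proof}

\subsection{Surgery along periodic orbits}

\begin{theorem}[Fried \cite{Fr}, Goodman \cite{Go}, Shannon \cite{Sh}]\label{t.surgery}
Consider a transitive Anosov flow with orientable foliations on a closed oriented $3$-manifold, and distinct periodic orbits $\delta_1,\dots,\delta_k$. Let $\mu_j$ be the meridian of $\delta_j$ and $\lambda_j$ the longitude given by its local stable manifold. For all integers $n_j$, the manifold obtained by Dehn surgery along the slopes $\mu_j+n_j\lambda_j$ carries a transitive Anosov flow with orientable foliations.
\end{theorem}

Recall also that every Anosov flow on a closed hyperbolic $3$-manifold is transitive \cite{Br}.

\subsection{Trees of curves and spin structures}

Let $\cC=A\sqcup B$ be a tree of curves. The dual cellulation of $\Sigma$ has one square for each crossing and one vertex for each complementary disk. The squares met by a curve form an annulus, which we call a \emph{row} for a curve of $A$ and a \emph{column} for a curve of $B$. Since the intersection graph is a tree, we can orient the curves so that in every square the curve of $A$ runs to the right and the curve of $B$ runs upwards. Unit squares then make $\Sigma$ a translation surface. A disk has $4n$ sides when its vertex has cone angle $2\pi n$.

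A \emph{spin structure} is a function $q:H_1(\Sigma;\Z/2)\to\Z/2$ such that $q(u+v)=q(u)+q(v)+u\cdot v$.

\begin{theorem}[Calderon--Salter \cite{CS}, Hamenst\"adt \cite{Ha}]\label{t.generation}
For $g\geq5$, the stabilizer in $\Mod(\Sigma)$ of any spin structure is generated by the Dehn twists along the curves of some tree of curves.
\end{theorem}

\begin{lemm}\label{l.spin}
\begin{enumerate}
\item Every mapping class preserves a spin structure.
\item If the twists along a tree of curves $\cC$ preserve a spin structure, then $\cC$ is odd.
\end{enumerate}
\end{lemm}

\begin{proof}
For Item (1), take any spin structure $q$. The linear form $q\circ\varphi-q$ vanishes on $\ker(\varphi-1)$, so it equals $l\circ\varphi-l$ for some linear form $l$. Then $q-l$ is invariant.

For Item (2), let $q$ be the invariant spin structure. Each $c\in\cC$ is non-zero in homology, so invariance under $T_c$ gives $q(c)=1$. Let $\Sigma^\circ$ be the complement of the vertices. By \cite{Jo}, there is a quadratic form $q_0$ on $H_1(\Sigma^\circ;\Z/2)$ whose value on a simple closed curve is one plus its turning number in the translation structure. We have $q_0(c)=1$ for $c\in\cC$. These curves generate $H_1(\Sigma^\circ;\Z/2)$, because their intersection graph is a tree. Hence $q_0$ is the pull-back of $q$, and it vanishes on a small loop around a vertex. This loop has turning number $n$ if the cone angle is $2\pi n$, so $n$ is odd.
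\end{proof}

\section{From a positive word to a translation surface}\label{s.flat}

Until the end of Section~\ref{s.orbits}, fix an odd tree of curves $\cC=A\sqcup B$, a leaf $a\in A$, and its unique neighbor $b\in B$. Fix also a word
$$f=T_{c_1}\cdots T_{c_m}$$
in which every $T_c$ occurs. We extend the sequence $(c_i)$ periodically to $i\in\Z$.

\subsection{The invariant translation structure}

A \emph{shape} is a family $v=(v_c)_{c\in\cC}$ of vectors of $\R^2$, with $v_c$ in the open second quadrant for $c\in A$ and in the open first quadrant for $c\in B$. Replace the square dual to the crossing of $a'\in A$ and $b'\in B$ by a parallelogram with bottom and top sides $v_{b'}$, and left and right sides $v_{a'}$. This gives a translation surface $\Sigma(v)$, identified with $\Sigma$ by the tiling.

We call \emph{prong} a horizontal or vertical ray issued from a vertex. Each corner of each tile contains exactly one prong, so the prongs are labelled by the corners.

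Let $E_cv$ be obtained from $v$ by adding to $v_c$ the sum $C_c$ of the vectors $v_{c'}$ over the neighbors $c'$ of $c$.

\begin{lemm}\label{l.recut}
If $v$ and $E_cv$ are shapes, there is a translation equivalence $\Sigma(E_cv)\to\Sigma(v)$ that represents $T_c$ and respects the labels of the prongs.
\end{lemm}

\begin{proof}
Assume that $c\in A$, the other case being symmetric. The universal cover of the row of $c$ is the region of the plane between an increasing broken line $L$, invariant under translation by $C_c$, and the line $L+v_c=L+v_c+C_c$. Since $v_c+C_c$ lies in the second quadrant, the segments from $p$ to $p+v_c+C_c$, for $p\in L$, also sweep out this region. Cutting the row along those that start at vertices gives the tiling of $\Sigma(E_cv)$. It is the image of the old tiling by the twist $T_c$, and every edge stays between the same two prongs at each of its ends.
\end{proof}

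\begin{prop}\label{p.penner}
There exist $\lambda>1$ and shapes $(v^i)_{i\in\Z}$ such that
$$v^i=E_{c_i}v^{i-1},\qquad v^{i+m}=\mathrm{diag}(\lambda^{-1},\lambda)\,v^i.$$
Consequently, $f$ is represented by an affine homeomorphism of $S:=\Sigma(v^0)$ with derivative $\mathrm{diag}(\lambda^{-1},\lambda)$ that fixes every vertex and every prong.
\end{prop}

\begin{proof}
View the $E_c$ as non-negative matrices indexed by $\cC$. Let $y^i$ be the list of the ordinates of $v^i$, and $x^i$ the list of the absolute values of its abscissas. Because of the signs of the abscissas, the recursion reads
$$y^i=E_{c_i}y^{i-1},\qquad x^{i-1}=E_{c_i}x^i.$$
Every letter occurs and the tree is connected, so $E_{c_m}\cdots E_{c_1}$ and $E_{c_1}\cdots E_{c_m}$ are primitive. Take for $y^0$ and $x^0$ their respective positive eigenvectors, with eigenvalues $\lambda,\lambda'>1$. All the $x^i$ and $y^i$ are then positive, so they define shapes, and $v^m=\mathrm{diag}(1/\lambda',\lambda)v^0$. By Lemma~\ref{l.recut}, $\Sigma(v^m)$ and $\Sigma(v^0)$ have the same area, so $\lambda'=\lambda$. The affine map is the stretch $\Sigma(v^0)\to\Sigma(v^m)$ followed by the equivalences of Lemma~\ref{l.recut}.
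\end{proof}

We still write $f$ for this pseudo-Anosov homeomorphism. Let $P_i:\Sigma(v^i)\to S$ be the equivalences given by Lemma~\ref{l.recut}. As mapping classes, $P_i=P_{i-1}T_{c_i}$ and $P_{i+m}=fP_i$.

\subsection{A sequence of loops}

Since $a$ is a leaf, its row consists of one tile. The bottom side $e$ of this tile is a loop isotopic to $a$, based at a vertex $s$. This vertex has cone angle at least $6\pi$. Indeed, if the angle were $2\pi$, the tile below $e$ would also form a row. Its core would be another curve of $\cC$ isotopic to $a$, or $\Sigma$ would be a torus.

Consider the tile below $e$. We call \emph{exit prong} the prong of its top left corner, which points to the right. We call \emph{entry prong} the prong of its top right corner, which points downwards. Turning counterclockwise around $s$ through the two bottom corners of the row of $a$, one goes from the exit prong to the entry prong after an angle $3\pi/2$.

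Let $(i_j)_{j\in\Z}$ be the increasing list of the indices $i$ with $c_i=b$, and let $k$ be their number in one period. Write $v_b^{i_j}=(x_j,y_j)$. By the recursion, $(x_j)$ is strictly decreasing and $(y_j)$ is strictly increasing.

\begin{lemm}\label{l.loops}
The point $o_j$ at distance $x_j$ along the exit prong of $S$ is also the point at distance $y_j$ along the entry prong. The union $\ell_j$ of these two segments is a simple closed curve isotopic to $P_{i_j}(a)$, and $\ell_{j+k}=f(\ell_j)$.
\end{lemm}

\begin{proof}
Work in $\Sigma(v^{i_j})$. The universal cover of the column of $b$ is the region between a decreasing broken line $L$ and $L+(x_j,y_j)$. A lift of $e$ joins a point $p\in L$ to $p+(x_j,y_j)$. The path from $p$ to $p+(x_j,0)$ and then to $p+(x_j,y_j)$ lies in the interior of the region, except for its ends. Two of its points differ by a vector of the closed first or third quadrant, whereas the deck translations lie in the open second or fourth quadrant. So the path projects to a simple loop homotopic to $e$. The last assertion follows from Proposition~\ref{p.penner}.
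\end{proof}

\section{From a translation surface to an Anosov flow}\label{s.flow}

We realize $M_f$ as the quotient of $S\times\R$ by
$$\Delta(p,t)=(f(p),t+\log\lambda).$$
Let $Z$ be the suspension vector field, whose orbits are the vertical lines $\{p\}\times\R$. With $(x,y)$ the flat coordinates of $S$, the real $1$-forms
\begin{equation}\label{eq.sol}
\alpha_0=\frac{-e^tdx+e^{-t}dy}{\sqrt2},\qquad \beta_0=\frac{-e^tdx-e^{-t}dy}{\sqrt2}
\end{equation}
are $\Delta$-invariant and satisfy $L_Z(\alpha_0\beta_0)=\alpha_0^2+\beta_0^2$.

Near a vertex of cone angle $2\pi n$, center $(x,y)$ at the vertex and put
\begin{equation}\label{eq.chart}
w=e^{-3\pi i/4}\,(e^tx+ie^{-t}y),\qquad z^n=w.
\end{equation}
This gives coordinates $(z,t)$ on a tube $\{|w|\leq\rho\}$, in which
$$\alpha_0+i\beta_0=dw-i\bar w\,dt,\qquad Z:\ \dot w=i\bar w,\ \dot t=1.$$
Since $f$ fixes the prongs, $\Delta$ is a translation in $t$ in these coordinates. We use them to define the smooth structure of $M_f$ along the singular orbits. At the vertex $s$, we choose the root $z$ so that the exit prong is $\{\arg z=-3\pi/4n\}$. The entry prong is then $\{\arg z=3\pi/4n\}$. We use the same names for these two rays of $\C$.

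Throughout this section, $\partial_t$ refers to the coordinates $(z,t)$. It is not equal to $Z$. Our goal is the following local model.

\begin{prop}\label{p.model}
Let $n\geq3$ be odd. On $\C\times\R$, there exist smooth $1$-forms $\alpha,\beta$ and a smooth non-singular vector field $Y$, invariant under translation in $t$ and equal to $\alpha_0,\beta_0,Z$ on $\{|w|\geq1\}$, with the following properties.
\begin{enumerate}
\item The forms $\alpha,\beta$ are pointwise independent and vanish on $Y$. Moreover, $L_Y(\alpha\beta)\geq0$, and every orbit contains a point where this form is definite.
\item There is a continuous family of orbits $O_r$, $r\in(0,1)$, whose projections to $\C$ are disjoint embedded lines transverse to the circles $\{|w|=\mathrm{const}\geq1\}$, such that:
\begin{enumerate}
\item $\beta(\partial_t)>0$ along $O_r$;
\item $O_r$ meets $\{|w|\leq1\}$ in one compact arc. Before this arc, it is an orbit of $Z$ asymptotic to the entry prong, with $(x,y)=(-\sy(r),-\sx(r))$. After this arc, it is an orbit of $Z$ asymptotic to the exit prong, with $(x,y)=(\sx(r),\sy(r))$;
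\item $\sx$ and $\sy$ are continuous, $|\sx\sy|\leq1/2$, and $\sx(r)\to+\infty$ as $r\to0$.
\end{enumerate}
\end{enumerate}
\end{prop}

\subsection{The vector field of a pair of functions}

Write $z=\xi+i\eta$ and $\{u,v\}=u_\xi v_\eta-u_\eta v_\xi$. To smooth functions $U=u_1+iu_2$ and $V=v_1+iv_2$ on $\C$, we associate
$$\alpha=du_1-u_2\,dt,\qquad\beta=dv_2-v_1\,dt,$$
and the vector field $X$ defined by $\iota_X\mathrm{vol}=\alpha\wedge\beta$, where $\mathrm{vol}=d\xi\wedge d\eta\wedge dt$. For any $2$-form $\omega$, we have $\iota_X\omega=\frac{\beta\wedge\omega}{\mathrm{vol}}\alpha-\frac{\alpha\wedge\omega}{\mathrm{vol}}\beta$. Applying this to $d\alpha$ and $d\beta$, we get
\begin{equation}\label{eq.general}
L_X(\alpha\beta)=\{v_1,v_2\}\,\alpha^2+\big(\{u_1,v_1\}+\{u_2,v_2\}\big)\alpha\beta+\{u_1,u_2\}\,\beta^2 .
\end{equation}
Also, $dt(X)=\{u_1,v_2\}$. Where $U$ and $V$ are holomorphic, $X$ is given by
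\begin{equation}\label{eq.field}
\dot z=u_2\overline{V'}+iv_1\overline{U'},\qquad\dot t=\re(U'\overline{V'}),
\end{equation}
and \eqref{eq.general} becomes
\begin{equation}\label{eq.square}
L_X(\alpha\beta)=|V'\alpha-iU'\beta|^2 .
\end{equation}
This form is non-negative, and it is definite where $\dot t\neq0$. For $U=V=w$, we recover $\alpha_0$, $\beta_0$ and $X=|w'|^2Z$, which vanishes on the axis. We remove these zeros by deforming $U$ and $V$ in different ways.

\begin{lemm}\label{l.nozero}
Let $n=2d+1\geq3$, $V=\prod_{j=-d}^{d}(z-j)$ and $U=V+cz$. If $c>0$ is large enough, then $X$ has no zero.
\end{lemm}

\begin{proof}
By \eqref{eq.field}, a zero of $X$ satisfies
\begin{equation}\label{eq.zero}
\re V'=-\frac{|V'|^2}{c},\qquad \eta V'-i\re V=\frac{iVV'}{c}.
\end{equation}
Assume that there are zeros $z_c$ for a sequence of values $c\to+\infty$. After extracting a subsequence, we are in one of two cases.

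\medskip
\textbf{Case 1.} The points $z_c$ converge to some $z\in\C$.

At $z$, we have $V'=i\mu$ with $\mu$ real, and $\re V=\eta\mu$. If $\eta=0$, then $V$ and $V'$ are real, so both vanish. This is impossible, as the roots of $V$ are simple. If $\eta\neq0$, then $\im(V'\overline V)=\eta\mu^2$. On the other hand,
$$\im(V'\overline V)=|V|^2\,\im\sum_j\frac1{z-j}=-\eta\,|V|^2\sum_j\frac1{|z-j|^2},$$
which is non-zero and has the sign of $-\eta$. This is a contradiction.

\medskip
\textbf{Case 2.} We have $|z_c|\to\infty$ and $z_c/|z_c|\to e^{i\phi}$.

By the first equation of \eqref{eq.zero}, $\re V'\leq0$ and $\omega=1+2V'/c$ has modulus one. The second equation reads $2\eta V'=i(\omega V+\overline V)$, so $|\eta||V'|\leq|V|$. In the limit, we get
$$\cos((n-1)\phi)\leq0,\qquad n|\sin\phi|\leq1.$$
Since $n-1$ is even, the first inequality puts $\phi$ at distance at least $\frac{\pi}{2(n-1)}$ from $\pi\Z$. Hence $|\sin\phi|\geq\frac1{n-1}$, which contradicts the second one.
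\end{proof}

\subsection{The local model}

\begin{proof}[Proof of Proposition \ref{p.model}]
Fix $c$ so large that Lemma~\ref{l.nozero} applies and $U'>0$ on $\R$. Take a smooth cut-off function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a large $R$, replace $U$ by $z^n+\chi(|z|/R)(U-z^n)$, and similarly for $V$.

On $\{|z|\geq R\}$, both $dU$ and $dV$ equal $w'(dz+O(R^{-2}))$. So, if $R$ is large, $dt(X)>0$ and the form \eqref{eq.general} is positive definite there. Moreover, $V$ has no zero there. Let $Y$ be the quotient of $X$ by a positive function of $|z|$ that equals $|w'|^2$ for $|z|\geq2R$. Then $Y$ is non-singular and equals $Z$ for $|z|\geq 2R$. A homothety in $z$ preserves $Z$ and multiplies $\alpha_0,\beta_0$ by a constant. It therefore suffices to prove the statement with $\{|z|\geq2R\}$ in place of $\{|w|\geq1\}$.

\medskip
\textit{Proof of Item (1).}
Since $X\neq0$, the forms $\alpha,\beta$ are independent. The form $L_Y(\alpha\beta)$ is a positive multiple of $L_X(\alpha\beta)$. It is non-negative, and it is definite outside $D\times\R$, where $D\subset\{|z|<R\}$ is the compact set on which $\dot t=0$.

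Assume that an orbit stays in $D\times\R$. On $D$ we have $\dot z\neq0$, so by the Poincar\'e--Bendixson theorem $D$ contains a closed trajectory of $\dot z$. Along it, $\alpha(Y)=0$ and $\dot t=0$ imply that $u_1$ is constant. As $u_1$ is harmonic and non-constant on $\{|z|<R\}$, this contradicts the maximum principle.

\medskip
\textit{Construction of the orbits $O_r$.}
Let $H=u_2v_1$. This is the value of $\alpha\beta$ on $\partial_t$, and $\partial_t$ commutes with $Y$. So the derivative of $H$ along $Y$ is the value of $L_Y(\alpha\beta)$ on $\partial_t$. By \eqref{eq.field} and \eqref{eq.square}, this value is a positive multiple of $|\dot z|^2$ on $\{|z|\leq R\}$. Elsewhere the form is definite. Hence $H$ is strictly increasing wherever $\dot z\neq0$. Where $\dot z=0$, the field $Y$ is parallel to $\partial_t$, and so $u_2=v_1=0$.

On the real interval $I=(d-1,d)$, we have $u_2=0$ and $v_1<0$, and $\dot z=iv_1U'$ points downwards. Let $O_r$ be the orbit of $(d-1+r,0)$. In the future, its projection enters the component $\Omega$ of $\{H>0\}$ that lies just below $I$. It stays in $\Omega$ and, as $H$ increases strictly, it leaves every compact set. Each of these trajectories crosses $\{H=0\}$ only once, so they are disjoint embedded lines.

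The set $\Omega$ lies in the lower half-plane, and $u_2,v_1<0$ on it. On the lower half-plane, take the continuous argument of $V$ that vanishes along $(d,+\infty)$. It equals $-\pi$ along $I$, so it stays in $(-3\pi/2,-\pi/2)$ on $\Omega$. For $|z|\geq2R$, it equals $n\arg z$, and $u_2=\im w$. Therefore
$$\Omega\cap\{|z|\geq2R\}\subset\{-\pi<n\arg z<-\pi/2\}.$$
In this sector, $|w|$ increases strictly along $Z$, and all the orbits of $Z$ are asymptotic to the exit prong, with $x>0$. So $O_r$ leaves the disk once and transversally, and then has constant coordinates $(\sx(r),\sy(r))$, which are continuous in $r$. After the homothety, the bound $|\sx\sy|\leq1/2$ is read at the point where $|w|=1$.

The involution $(z,t)\mapsto(\bar z,-t)$ preserves $\alpha$ and $\mathrm{vol}$ and changes the sign of $\beta$. So it reverses $Y$ and preserves $O_r$. It exchanges the exit and entry prongs and sends $(x,y)$ to $(-y,-x)$. This proves (b). It also shows that $v_1<0$ along the whole of $O_r$, which is (a).

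\medskip
\textit{The limit $r\to0$.}
At the point $z=d-1$, we have $U'>0>V'$, so $\dot t<0$. The functions $u_2,v_1$ are local coordinates there. By \eqref{eq.field}, the linearization of the planar field is a positive multiple of
$$\dot u_2=|U'|^2v_1,\qquad\dot v_1=|V'|^2u_2.$$
This is a saddle, and one of its unstable separatrices lies in $\Omega$. As above, this separatrix leaves the disk transversally. When $r\to0$, the orbit $O_r$ spends a longer and longer time near the saddle, where $t$ decreases at a definite rate. It then follows the separatrix out of the disk in bounded time. Thus the value of $t$ at which it leaves the disk tends to $-\infty$, while $e^tx$ has a positive limit at that moment. Hence $\sx(r)\to+\infty$.
\end{proof}

\subsection{The flow on the mapping torus}

Fix $\rho$ so small that the tubes $\{|w|\leq\rho\}$ around the singular orbits of $Z$ are embedded and disjoint. For $0<\varepsilon<\rho$, transport the model by the homothety $w\mapsto\varepsilon w$ and multiply its forms by $\varepsilon$. The result agrees with $(\alpha_0,\beta_0,Z)$ for $|w|\geq\varepsilon$. Since $\cC$ is odd, we can insert it in every tube. We obtain forms $\alpha,\beta$ and a vector field $Y_\varepsilon$ on $M_f$. By Lemma~\ref{l.criterion} and the hyperbolicity of $M_f$, we have:

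\begin{prop}\label{p.anosov}
$Y_\varepsilon$ generates a transitive Anosov flow on $M_f$ with orientable foliations, and $\beta$ does not vanish on its stable direction.
\end{prop}

\section{From an Anosov flow to twists of either sign}\label{s.orbits}

We work in $S\times\R$, and all our isotopies commute with $\Delta$. Fix an increasing sequence $(t_j)_{j\in\Z}$ with $t_{j+k}=t_j+\log\lambda$. The goal of this section is the following result.

\begin{prop}\label{p.horizontal}
For $\varepsilon$ small, the lift of $Y_\varepsilon$ has distinct periodic orbits $(\delta_j)_{j\in\Z}$, with $\Delta(\delta_j)=\delta_{j+k}$, whose union is isotopic to the union of the curves $\ell_j\times\{t_j\}$. The isotopy takes the framing of $\delta_j$ by its stable manifold to the framing of $\ell_j\times\{t_j\}$ by the fiber.
\end{prop}

We first describe a piecewise smooth link that the orbits will follow.

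\subsection{The model link}

Let $\mathcal N=\{|w|\leq\rho\}$ be the tube around $\{s\}\times\R$, and put
$$t_j^-=\log(\rho/x_j),\qquad t_j^+=\log(y_j/\rho).$$
Both sequences are strictly increasing. The vertical line over $o_j$ runs in $\mathcal N$ along the exit prong for $t\leq t_j^-$, and along the entry prong for $t\geq t_j^+$. Up to $\Delta$, there are finitely many such lines. After decreasing $\rho$, we can therefore assume that $t_j^-<t_j^+$ and that the line avoids all the tubes between these two times.

Let $\sigma:[0,1]\to\{|w|\leq\rho\}\subset\C$ be the arc that comes in along the entry prong and goes out along the exit prong. Let $K_j$ be the union of the segment $\{o_j\}\times[t_j^-,t_j^+]$ and of the arc of $\mathcal N$ given in the coordinates $(z,t)$ by
\begin{equation}\label{eq.arc}
\theta\mapsto\big(\sigma(\theta),\,(1-\theta)t_j^++\theta t_j^-\big).
\end{equation}
The curve $K_j$ lies in the annulus $\ell_j\times\R$. It meets each vertical line of this annulus once, except for the segment over $o_j$.

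\begin{lemm}\label{l.link}
The union of the $K_j$ is isotopic to the union of the $\ell_j\times\{t_j\}$, by an isotopy that keeps each $K_j$ inside $\ell_j\times\R$.
\end{lemm}

\begin{proof}
Let $i<j$. We claim that $K_i$ lies strictly below $K_j$ over every point $p\in\ell_i\cap\ell_j$. For $p=s$, this follows from \eqref{eq.arc}. Otherwise, call \emph{exit side} and \emph{entry side} the two segments that form a loop. The exit side of $\ell_j$ is a proper initial segment of that of $\ell_i$. The entry side of $\ell_i$ is a proper initial segment of that of $\ell_j$.

\medskip
\textbf{Case 1.} $p$ lies on both exit sides, or on both entry sides.

While the vertical line over $p$ runs in $\mathcal N$ along the corresponding prong, both $t$ and $\theta$ increase. The arcs \eqref{eq.arc} are graphs of decreasing functions of $\theta$, and the $i$-th is below the $j$-th. So the line meets the $i$-th arc first. If $p=o_j$, the vertical segment of $K_j$ lies above the meeting point with the $j$-th arc. If $p=o_i$, that of $K_i$ lies below the meeting point with the $i$-th arc. The claim follows.

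\medskip
\textbf{Case 2.} We are not in Case 1.

Then $p$ is on the exit side of one loop and on the entry side of the other, and it is neither $o_i$ nor $o_j$. The exit side of $\ell_j$ does not meet the entry side of $\ell_i$ outside $s$, since $\ell_i$ is simple. So $p$ is on the exit side of $\ell_i$ and on the entry side of $\ell_j$. The line over $p$ runs in $\mathcal N$ along the exit prong during a half-line of past times, and meets $K_i$ then. It runs in $\mathcal N$ along the entry prong during a disjoint half-line of future times, and meets $K_j$ then. This proves the claim.

\medskip
Tilt the vertical segments slightly, so that each $K_j$ becomes the graph of a function on $\ell_j$. Interpolating linearly between this function and the constant $t_j$ preserves the strict order, and gives the isotopy.
\end{proof}

\subsection{The periodic orbits}

\begin{proof}[Proof of Proposition \ref{p.horizontal}]
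\textit{Existence of the orbits.}
Rescale $O_r$ by $\varepsilon$ and translate it by $u$ in the $t$-direction. This gives a piece of orbit of $Y_\varepsilon$ in $\mathcal N$, whose outgoing and incoming ends have respective coordinates
$$(x,y)=\varepsilon\big(e^{-u}\sx,\,e^{u}\sy\big)\qquad\text{and}\qquad (x,y)=\varepsilon\big(-e^{-u}\sy,\,-e^{u}\sx\big).$$
The point $o_j$ has coordinates $(x_j,0)$ when it is reached along the exit prong, and $(0,-y_j)$ when it is reached along the entry prong. Near $o_j$, the two charts thus differ by the translation $(x_j,y_j)$. So the two ends lie on one vertical line near $o_j$ as soon as the outgoing point is close to $(x_j,0)$ and
$$\varepsilon\big(\sx(r)+\sy(r)\big)=\sqrt{x_jy_j},\qquad e^{2u}=y_j/x_j .$$
By Item (2c) of Proposition~\ref{p.model}, for $\varepsilon$ small the first equation has a solution $r_j\in(0,1/2]$. We take $r_{j+k}=r_j$. As $\varepsilon\to0$, we have $\sx(r_j)\to\infty$ and $\sy(r_j)\to0$. The outgoing point
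$$\Big(x_j\frac{\sx}{\sx+\sy},\ y_j\frac{\sy}{\sx+\sy}\Big)$$
therefore tends to $(x_j,0)$. The vertical line over it leaves $\mathcal N$ at a time close to $t_j^-$ and comes back at a time close to $t_j^+$. In between, it stays in the region where $Y_\varepsilon=Z$.

We have thus found a periodic orbit $\delta_j$. It consists of an \emph{outer segment}, which converges to $\{o_j\}\times[t_j^-,t_j^+]$ as $\varepsilon\to 0$, and of an \emph{inner arc} in $\mathcal N$. For $\varepsilon$ small, the initial heights of the inner arcs are strictly increasing in $j$, and so are their final heights. In particular, the $\delta_j$ are distinct.

\medskip
\textit{The isotopy class of the link.}
The rescaled projections of the $O_r$, for $r$ between the smallest and the largest $r_j$, fill a strip (or a single arc) in the disk $\{|w|\leq\rho\}$. Parametrize each of them by $\theta\in[0,1]$, continuously in $r$. Their ends tend to those of $\sigma$ as $\varepsilon\to0$. We move the inner arcs in three steps.

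First, keep their projections to the disk and their ends fixed, and interpolate linearly to make their heights affine in $\theta$. Arcs with different projections cannot meet. Arcs with the same projection are translates of each other in $t$, so they remain strictly ordered. After this step, the heights of all the arcs are strictly increasing in $j$ for each $\theta$.

Second, keep $\theta$ and the heights fixed, and slide all the arcs across the strip until they have the same projection. The order of the heights prevents any collision.

Third, move this common projection to $\sigma$ by an isotopy of the disk, and adjust the heights of the ends to $t_j^\pm$.

During these steps, the ends of the arcs move very little, and the outer segments follow them by a small isotopy. We arrive at the link $\bigcup K_j$, to which Lemma~\ref{l.link} applies.

\medskip
\textit{The framing.}
Let $\zeta$ be the vector field $\partial_t$ of the coordinates $(z,t)$ along the inner arc of $\delta_j$. By \eqref{eq.chart}, it equals $-x\partial_x+y\partial_y$ modulo $Z$ outside $\{|w|<\varepsilon\}$. At the bottom and the top of the outer segment, it is thus close to $-x_j\partial_x$ and to $-y_j\partial_y$ respectively, modulo $Z$. Extend $\zeta$ along the outer segment by linear interpolation.

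We have $\beta(\zeta)>0$ along the inner arc, by Item (2a) of Proposition~\ref{p.model}. For $\varepsilon$ small, the same holds along the outer segment, by \eqref{eq.sol}. Since $\beta$ does not vanish on the stable direction, $\zeta$ defines the same framing as the stable manifold of $\delta_j$.

The field $\partial_t$ stays transverse to the inner arc during the three steps above. At the end, it is tangent to $\sigma\times\R$, which is a part of the annulus $\ell_j\times\R$. Along the outer segment, $-\zeta$ turns from $\partial_x$ to $\partial_y$ through the first quadrant. So does the tangent to $\ell_j$ when its corner at $o_j$ is rounded. Hence $\zeta$ becomes the framing of $K_j$ by the annulus $\ell_j\times\R$. The isotopy of Lemma~\ref{l.link} takes it to the vertical framing of $\ell_j\times\{t_j\}$, which is the framing by the fiber.
\end{proof}

\subsection{Changing the exponents}

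\begin{proof}[Proof of Theorem \ref{t.words}]
The twist $T_a$ commutes with every $T_c$ other than $T_b$. Up to conjugation, the given word can therefore be written as
$$f'=T_bT_a^{n_1}W_1\;T_bT_a^{n_2}W_2\cdots T_bT_a^{n_k}W_k,$$
where $n_j\in\Z$ and the $W_j$ are positive words in the other letters. Let $f$ be the word obtained by replacing every $n_j$ by $1$. It contains every $T_c$, so the previous sections apply to it.

By Proposition~\ref{p.horizontal} and Theorem~\ref{t.surgery}, we may perform on $M_f$ any surgeries of slopes $\mu_j+m_j\lambda_j$ along the curves $\ell_j\times\{t_j\}$, $1\leq j\leq k$, where $\lambda_j$ is the longitude given by the fiber. The result carries a transitive Anosov flow with orientable foliations.

Cut $M_f$ along the fibers $S\times\{t_j\}$, and identify the $j$-th of them with $\Sigma$ by $P_{i_j}$. The gluing maps are then the successive subwords of $f$ cut after each letter $T_b$. By Lemma~\ref{l.loops}, the $j$-th curve becomes $a$. Surgery along it amounts to composing the corresponding gluing map with $T_a^{\pm m_j}$. For suitable integers $m_j$, the result is $M_{f'}$.
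\end{proof}

\section{From one invertible twist to every coset}

Let $\cC$ be an odd tree of curves with a leaf $a$, and let $G$ be the group generated by the $T_c$. Denote by $\cS$ the monoid generated by the $T_c$ and $T_a^{-1}$. Fix a twisting subgroup $N$.

\begin{lemm}\label{l.monoid}
The monoid $\cS$ and the group $G$ have the same image in $\Mod(\Sigma)/N$. Moreover, $\cS\cap N$ contains a non-trivial power of a Dehn twist.
\end{lemm}

\begin{proof}
If $N$ contains a power of a non-separating twist, then by normality it contains a positive power of every $T_c$, and both assertions follow.

Otherwise, $N$ contains a non-trivial power of the twist along every curve that bounds a one-holed torus. Let $c,c'$ be neighbors in the tree. The twists $T_c^{-1}$ and $T_{c'}$ have the same handedness, and their curves cross once. By the chain relation, $(T_c^{-1}T_{c'})^6$ is a Dehn twist along the boundary of a neighborhood of $c\cup c'$. So a positive power of $T_c^{-1}T_{c'}$ belongs to $N$.

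Consequently, if $T_c^{-1}$ lies in the image of $\cS$, then so does $T_{c'}^{-1}$. Starting from $c=a$ and moving along the tree, we obtain the inverses of all the generators. The pair $(c,c')=(a,b)$ gives the second assertion.
\end{proof}

\begin{prop}\label{p.cosets}
For every $\varphi\in G$, the coset $\varphi N$ contains infinitely many pseudo-Anosov classes that are Anosov monodromies.
\end{prop}

\begin{proof}
By Lemma~\ref{l.monoid}, there exist $h_0\in\cS\cap\varphi N$ and a non-trivial power $\tau\in\cS\cap N$ of the twist along some curve $\gamma$. Let $u$ be a positive word in which every $T_c$ occurs. It is pseudo-Anosov by Proposition~\ref{p.penner}. After replacing $u$ by a power, we can assume that $\gamma$ and $u(\gamma)$ are at distance at least $4$ in the curve graph \cite{MM}. Choose $u'\in\cS$ with $uu'\in N$. For $m\geq0$, put
$$h_m=u\,\tau^m u'h_0=(u\tau^mu^{-1})\,h,\qquad\text{where }h=uu'h_0 .$$
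These elements belong to $\cS\cap\varphi N$.

We claim that $\gamma$ and $h_m(\gamma)$ fill $\Sigma$ for some $m$. If $h(\gamma)$ does not cross $u(\gamma)$, then it is at distance at least $3$ from $\gamma$, and $m=0$ works. Otherwise, $h_m(\gamma)$ converges projectively to $u(\gamma)$ as $m\to\infty$. Since $\gamma$ and $u(\gamma)$ fill, and filling is an open condition, any large $m$ works.

A theorem of Fathi \cite{Fa} states that if the orbit of a curve $\gamma$ under a mapping class fills the surface, then the product of this class with a power of the twist along $\gamma$ is pseudo-Anosov, except for finitely many exponents. So $\tau^nh_m$ is pseudo-Anosov for all large $n$. These classes are distinct and belong to $\varphi N$. They are represented by words of $\cS$ in which every $T_c$ occurs, so they are Anosov monodromies by Theorem~\ref{t.words}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
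By Lemma~\ref{l.spin}, $\varphi$ preserves a spin structure. By Theorem~\ref{t.generation}, the stabilizer of this spin structure is the group $G$ generated by the twists along a tree of curves. This tree is odd, again by Lemma~\ref{l.spin}. We conclude by Proposition~\ref{p.cosets}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.main}]
For Item (1), apply Theorem~\ref{t.main} to the Torelli group, and recall that $\Mod(\Sigma)\to\mathrm{Sp}(2g,\Z)$ is onto. For Item (2), apply it to the normal subgroups of finite index. For Item (3), apply Proposition~\ref{p.cosets} to a chain of $2g$ curves and to $\varphi=\mathrm{id}$.
\end{proof}

\end{document}
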